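\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{Morita Equivalence for Quantum Surfaces\\ of Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantization of a closed symplectic surface of genus $g\ge1$ is
described by a reduced twisted group $C^*$-algebra $A_{g,\theta}$, which
for $g=1$ is the rotation algebra. We prove that Rieffel's classification
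of quantum $2$-tori holds in every genus: $A_{g,\theta}$ and
$A_{g',\theta'}$ are Morita equivalent if and only if $g=g'$ and
$\theta,\theta'$ lie in one orbit of $GL(2,\Z)$. For $g\ge2$ the algebras
are not nuclear, and the duality is absent from their smooth subalgebras.
The bimodules are constructed by free probability.
\end{abstract}

\section{Introduction}

Rieffel \cite{ri81} showed that the Morita equivalence class of a quantum
$2$-torus is the orbit of its parameter $\theta$ under the fractional
linear action of $GL(2,\Z)$. The surprising part is the symmetry
$\theta\mapsto1/\theta$, known in string theory as T-duality. For
$n$-tori the group becomes $SO(n,n|\Z)$, by work of Rieffel and Schwarz
\cite{rs}, Li \cite{li}, and Tang and Weinstein \cite{tw}; Elliott and Li
\cite{el} proved a generic converse for the smooth algebras. The bimodules
in these papers come from Heisenberg representations, or from a change of
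transversal to a linear foliation. Both constructions need an abelian
fundamental group. In this paper we show that the duality does not.

Let $\Gamma_g$ be the fundamental group of the closed oriented surface of
genus $g\ge1$. Since $H^2(\Gamma_g,U(1))=\R/\Z$, each real $\theta$
defines a reduced twisted group algebra
$A_{g,\theta}=C^*_r(\Gamma_g,\sigma_\theta)$, with canonical trace $\tau$.
It is generated by unitaries satisfying
\begin{equation}\label{eq-rel}
e^{2\pi i\theta}\,[a_1,b_1]\cdots[a_g,b_g]=1,
\qquad [a,b]=aba^{-1}b^{-1}.
\end{equation}
Up to Morita equivalence, this is the convolution algebra of the
fundamental groupoid of the surface, twisted by a symplectic form of area
$\theta$ \cite{chmm}. It underlies the strict quantization of Natsume and
Nest \cite{nn}, the quantum Hall effect on the hyperbolic plane
\cite{chmm}, and the compactification of matrix theory on a Riemann
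surface \cite{bimp}.

Carey, Hannabuss, Mathai and McCann \cite{chmm} proved that
\begin{equation}\label{eq-k}
K_0(A_{g,\theta})=\Z^2,\qquad K_1(A_{g,\theta})=\Z^{2g},\qquad
\tau(K_0(A_{g,\theta}))=\Z+\theta\Z,
\end{equation}
and applied this to the isomorphism problem. Bertoldi, Isidro, Matone and
Pasti \cite{bimp} raised the question of a higher genus analogue of the
Morita equivalence of tori, and Isidro \cite{is} argued that the
noncommutativity of $\Gamma_g$ leaves no orbit of Morita equivalent
algebras. Our main result is that the whole orbit is there.

\begin{thm}\label{thm-main}
Let $g,g'\ge1$ and $\theta,\theta'\in\R$. The algebras $A_{g,\theta}$ and
$A_{g',\theta'}$ are Morita equivalent if and only if $g=g'$ and
\[
\theta'=\frac{k\theta+l}{m\theta+n}\quad\text{for some}\quad
\begin{pmatrix}k&l\\m&n\end{pmatrix}\in GL(2,\Z).
\]
In that case $A_{g,\theta'}\cong pM_N(A_{g,\theta})p$ for a projection $p$
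of trace $|m\theta+n|$.
\end{thm}

\begin{co}\label{co-main}
Let $g\ge2$.
\begin{enumerate}
\item[(a)] For every rational $\theta$, $A_{g,\theta}$ is Morita equivalent
to $C^*_r(\Gamma_g)$.
\item[(b)] The traces of the projections $p$ with
$pM_N(A_{g,\theta})p\cong A_{g,\theta}$ form the group
$\{t>0: t(\Z+\theta\Z)=\Z+\theta\Z\}$. This group is infinite cyclic if
$\theta$ is a quadratic irrational, and trivial otherwise.
\end{enumerate}
\end{co}

Thus real multiplication occurs in every genus. For $g\ge2$, however, it
cannot be realized by a bimodule over the smooth subalgebras
(Proposition \ref{prop-smooth}), so no direct analogue of a Heisenberg
module can prove the theorem. The classification of nuclear algebras does
not apply either, since $A_{g,\theta}$ is not nuclear.

Our strategy is to detach the $2$-cell \eqref{eq-rel} from the surface. We
define an algebra $\cS_\theta$ which consists of such a cell alone, and
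prove that for $g\ge2$
\[
A_{g,\theta}\cong\cS_\theta*C^*_r(F_{2g})*G,
\]
where $G$ is generated by infinitely many free semicircular elements. The
key step, Proposition \ref{prop-move}, is that a cell can be moved from
one corner of an algebra to any other, with control of its class in $K_0$.
This ``independence of corner'' takes over the role played in \cite{tw} by
independence of transversal. We use it to build one algebra with
complementary projections $p_1,p_2$, where $\tau(p_2)/\tau(p_1)=\theta$,
whose two corners are $A_{g,\theta}$ and $A_{g,1/\theta}$.

The analytic tool is a trace preserving flow driven by an $\ell^2$
cocycle. These flows, and the use of small cocycles with a prescribed value
on a long word, were introduced in OpenAI's proof that the free group
factors are isomorphic \cite{oa}. Shlyakhtenko developed the method for
semicircular algebras \cite{sh2}, and Grabowski and Wirth extended it to
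other groups and cocycles \cite{gw}. Automorphisms fixing a commutator
appear in Shlyakhtenko's identification of the von Neumann algebra of
$\Gamma_g$ with a free group factor \cite{sh1}. Section \ref{sec-flow} and
Proposition \ref{prop-absorb} adapt these ideas, and we prove the versions
that we need. The closest $C^*$-algebraic results known to us are the
absorption and classification theorems of Hirshberg and Phillips \cite{hp}
and of Elliott, Li and Niu \cite{eln}. They concern reduced free products,
whereas $\Gamma_g$ is freely indecomposable.

\section{Linear algebra of free extensions}\label{sec-lin}

By an {\bf algebra} we mean a separable unital $C^*$-algebra $Q$ with a
faithful tracial state $\tau$, extended to matrices as
$\tau\otimes\mathrm{Tr}$. Its tracial von Neumann algebra is $Q''$.
Isomorphisms preserve traces, and $*$ is the reduced free product. A
bijection of generating sets which preserves $*$-moments extends to an
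isomorphism.

An {\bf extension} of $Q$ is an algebra containing $Q$, and an isomorphism
{\bf over $Q$} is one which fixes $Q$ pointwise. If $X$ is a matrix over
an extension, $Q[X]$ is generated by $Q$ and the entries of $X$. The {\bf
law} of $X$ over $Q$ is the collection of their joint $*$-moments.

We write $\cF_n=C^*_r(F_n)$. Let $G_n$ be generated by free self-adjoint
elements $\xi_1,\dots,\xi_n$, each uniformly distributed on $[-\pi,\pi]$,
and let $G=G_\infty$. Any atomless distribution whose support is an
interval, for instance the semicircle, gives the same algebras.

Robert \cite{ro} proved that, for every $Q$, the algebra $Q*G$ is simple
and has a unique trace, stable rank one and strict comparison. We use the
following consequences.
\begin{enumerate}
\item[(R1)] Projections over $Q*G$ with the same class in $K_0$ are
equivalent. Every class of positive trace is the class of a projection.
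\item[(R2)] If $B$ has stable rank one, then $\pi_0U(B)\to K_1(B)$ is
bijective and $\pi_1U(B)\to\pi_1U_\infty(B)=K_0(B)$ is surjective
\cite{ri83,ri87}. This applies to $Q*G$, to its corners, and by \cite{dhr}
to $\cF_n$.
\item[(R3)] Two self-adjoint elements of $G$ which are uniformly
distributed on $[-\pi,\pi]$ are approximately unitarily equivalent.
Indeed, by strict comparison their Cuntz pseudodistance is zero, and in
stable rank one this suffices \cite{ce,rsa}.
\end{enumerate}

Let $U_c(Q)$ be the group generated by the $e^{i\xi}$ with
$\xi=\xi^*\in Q$ and $\tau(\xi)=0$. For a piecewise smooth path of
unitaries put $\Delta(\gamma)=\frac1{2\pi i}\int\tau(\gamma'\gamma^{-1})$.
On loops, $\Delta$ is the trace on $K_0$. We have
\begin{equation}\label{eq-comm}
[F_n,F_n]\subset U_c(\cF_n).
\end{equation}
In fact, by (R2) a commutator lies in $e^{2\pi it}U_c(\cF_n)$ for some
$t$. The de la Harpe--Skandalis determinant \cite{hs} vanishes on
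commutators, so $t$ belongs to $\tau(K_0(\cF_n))$, which is $\Z$ by
\cite{pv}.

The {\bf product} $E_1E_2$ of two extensions of $Q$ is the $C^*$-algebra
which they generate in $E_1''*_{Q''}E_2''$. It is commutative and
associative, and countable products are defined in the same way.

\begin{defi}
Let $p\in M_n(Q)$ be a nonzero projection. To {\bf attach} an algebra $B$
at $p$ is to adjoin to $Q$ the entries of a copy of $B$ with unit $p$
which is free from $pM_n(Q)p$ for the trace $\tau/\tau(p)$. The resulting
extension is written $Q*_pB$.
\end{defi}

It is obtained by amalgamating $M_n(Q)$ with $B\oplus\C(1-p)$ over
$\C p+\C(1-p)$. Its corner at $p$ is $pM_n(Q)p*B$, and it depends only on
the equivalence class of $p$. If $E$ is an extension of $Q$, then $E*_pB$
is the product of $E$ and $Q*_pB$. In particular, attachments can be made
in any order. We also note that an extension generated by $Q$ and by
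elements of its corner at $p$ is determined by that corner: any word which
involves one of these elements can be rotated, under the trace, into the
corner.

\begin{lem}\label{lem-swindle}
The following isomorphisms hold over $Q$.
\begin{enumerate}
\item[(a)] $(Q*_pG_n)*G\cong Q*G$ for $n\le\infty$. If $p$ is full, then
$Q*_pG\cong Q*G$.
\item[(b)] If $f\le e$ are distinct projections over $Q$ and $u$ is a Haar
unitary attached at $e$, then $Q[uf]*G\cong Q*G$.
\end{enumerate}
\end{lem}

\begin{proof}
If an extension $E$ is a factor of $E_0^\infty$, say $E_0^\infty\cong EE'$,
then $E_0^\infty\cong E^\infty(E')^\infty$. Hence $E_0^\infty$ absorbs $E$
and $E^\infty$.

Let $\fs(p)$ be the extension obtained by attaching a semicircular element
at $p$, so that $Q*_pG=\fs(p)^\infty$. Let $\fc(p,q)$ be generated by
$pCq$, where $C$ is circular and free from $M_n(Q)$. Voiculescu's
decomposition of a semicircular element into matrix blocks \cite{vo90,sh0}
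gives
\[
\fs(p\oplus q)\cong\fs(p)\,\fs(q)\,\fc(p,q),\qquad
\fs(p^{\oplus n})\cong\fs(p)^{n^2}.
\]
So $\fs(p)$ and $\fc(p,q)$ are factors of $\fs(1)^\infty$, and $\fs(1)$ is
a factor of $\fs(p)^\infty$ when $p$ is full. This proves (a).

For (b) we may assume $f\neq0$, and it suffices to show that $Q[uf]$ is a
factor of $\fc(e,f)=Q[X]$, where $X=eCf$. Attach Haar unitaries $u$ at $e$
and $z$ at $f$ to $Q[X]$. Then $X$, $uX$ and $Xz$ have the same law over
$Q$, being operator-valued circular with the same covariance. Comparison
with $Xz$ shows that $X^*X$ is attached at $f$. Its distribution is of
Marchenko--Pastur type and avoids $0$, because $\tau(f)<\tau(e)$. Hence
$W=X|X|^{-1}$ is a matrix over $Q[X]$. We can write $W=u_0f$ with $u_0$
unitary in the corner at $e$ over $Q[X]''$. Comparison with $uX$ shows that
$(|X|,W)$ has the law of $(|X|,uu_0f)$, and $uu_0$ is again a Haar unitary
attached at $e$. Thus $\fc(e,f)\cong\fs(f)\,Q[uf]$.
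\end{proof}

Now let $a,b$ be nonzero projections over $Q$ of equal trace. A partial
isometry $V$ over an extension, with $V^*V=a$ and $VV^*=b$, is {\bf free}
over $Q$ if
\[
\tau(q_0V^{\epsilon_1}q_1\cdots V^{\epsilon_n}q_n)=0
\qquad(n\ge1,\ \epsilon_i\in\{1,*\})
\]
for all matrices $q_i$ over $Q$ such that $\tau(bq_i)=0$ in each subword
$V^*q_iV$ and $\tau(aq_i)=0$ in each subword $Vq_iV^*$. These conditions
determine the law of $V$, and we write $Q\langle a,b\rangle=Q[V]$.

If $V_0$ is any partial isometry from $a$ to $b$ over an extension, and
$z,u$ are Haar unitaries attached to that extension at $a,b$, then $V_0z$
and $uV_0$ are free. Such a $V_0$ exists, since $(Q*G)''$ is a factor. From
this model we see that $Q\langle p,p\rangle=Q*_p\cF_1$ and
$(Q*G)\langle a,b\rangle=Q\langle a,b\rangle*G$.

\begin{lem}\label{lem-column}
Let $a,b,f$ be nonzero projections over $Q$, and let $V$ be free over $Q*G$
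from $a\oplus f$ to $b\oplus f$. Then $Q_1=(Q*G)[Vf]$ is isomorphic to
$Q*G$ over $Q$. There is a partial isometry $Y$ over $Q_1$ from $b$ to
$VaV^*$. For each such $Y$ we have $V=Vf+YV'$, where $V'$ is free over
$Q_1$ from $a$ to $b$.
\end{lem}

\begin{proof}
Use the model $V=u(V_0\oplus f)$. Then $Vf=uf$, and the first assertion is
Lemma \ref{lem-swindle}(b). The projection $VaV^*=(b\oplus f)-VfV^*$ has
class $[b]$ in $K_0(Q_1)$, so $Y$ exists by (R1). Put $V'=Y^*Va$.

Attach a further Haar unitary $z$ at $a$. Since attachments commute, $V$ is
free over $(Q*G)[z]$, and hence so is $V(z\oplus f)$. Therefore
$V\mapsto V(z\oplus f)$ defines an isomorphism over $Q*G$. It fixes $Vf$,
hence $Q_1$, and takes $V'$ to $V'z$, which is free over $Q_1$.
\end{proof}

\begin{co}\label{co-kill}
\begin{enumerate}
\item[(a)] Up to isomorphism over $Q$, the extension
$Q\langle a,b\rangle*G$ depends only on $\mu=[a]-[b]\in K_0(Q)$. We denote
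it by $Q_\mu$.
\item[(b)] If $p$ is full, then $Q*\cF_n*G\cong Q*_p(\cF_n*G)$ over $Q$.
\end{enumerate}
\end{co}

\begin{proof}
By Lemma \ref{lem-column}, the extension in (a) does not change when the
same projection is added to $a$ and $b$. Nor does it change when $a$ and
$b$ are replaced by equivalent projections. This proves (a). For $\mu=0$ it
gives $Q*\cF_1*G\cong(Q*_p\cF_1)*G$. Apply this $n$ times, and then apply
Lemma \ref{lem-swindle}(a).
\end{proof}

\section{Flows on a pair of pants}\label{sec-flow}

Let $F$ be the free group on $x,y$, regarded as the fundamental group of a
pair of pants with boundary curves $x$, $y$ and $c=xy$. Let $P=Q*C^*_r(F)$,
and fix $\xi=\xi^*\in Q$ with $\tau(\xi)=0$. For real $h\in\ell^2(F)$ put
\[
s(h)=\sum_{r\in F}h(r)\,r\xi r^{-1}.
\]
The summands are free and centered, so Voiculescu's inequality \cite{vo86}
gives
\begin{equation}\label{eq-norm}
\|s(h)\|\le3\|\xi\|\,\|h\|_2.
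\end{equation}
We identify $h$ with $\sum h(r)r$, so that $s(1)=\xi$. We say that $h$ {\bf
decays} if it is real and $h(r)=O(3^{-|r|})$. This property is preserved by
left and right multiplication by the group ring $\R F$. A {\bf cocycle} is
a map $D:F\to\ell^2(F)$ with $D_{rr'}=D_r+rD_{r'}$; its values $D_x,D_y$
may be chosen at will.

\begin{prop}\label{prop-flow}
If $D_x$ and $D_y$ decay, there is a continuous one-parameter group of
automorphisms $\alpha_t$ of $P$ over $Q$ such that
\begin{equation}\label{eq-ode}
\tfrac{d}{dt}\alpha_t(r)=i\,\alpha_t(s(D_r))\,\alpha_t(r)\qquad(r\in F).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $D_x,D_y$ have finite support; here we follow \cite{oa}.
Define a derivation of the algebraic free product $P_0$ of $Q$ and $\C F$
by $\delta(Q)=0$ and $\delta(r)=is(D_r)r$. We claim that $\tau\delta=0$.

Let $N_0$ be generated algebraically by the free copies $rQr^{-1}$ of $Q$.
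Then $P_0=\bigoplus_rN_0r$. Each summand is preserved by $\delta$, and
$\tau$ vanishes on $N_0r$ for $r\ne1$, so we need only consider $N_0$. The
functional $\tau\delta$ vanishes on commutators. It vanishes on $rQr^{-1}$,
where $\delta=i[s(D_r),\,\cdot\,]$. It remains to consider a cyclically
reduced product of at least two centered elements of these copies. On it,
$\tau\delta$ is a linear combination of terms $\tau(r\xi r^{-1}w)$, with
$w$ a cyclic permutation of the product. These vanish by freeness, which
proves the claim.

For $r=x,y$, equation \eqref{eq-ode} is a polynomial differential equation
for a pair of elements of $P$ and their adjoints. Its solution starting at
$(x,y)$ stays unitary, so it exists for all time, and it is real analytic.
It defines homomorphisms $\alpha_t:P_0\to P$ over $Q$ with
$\frac d{dt}\alpha_t=\alpha_t\delta$. For $w\in P_0$, all derivatives of
$\tau\alpha_t(w)$ vanish at $t=0$. Thus $\alpha_t$ preserves the trace and
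extends to $P$. Uniqueness of solutions gives
$\alpha_t\alpha_{t'}=\alpha_{t+t'}$.

In the general case, let $h$ be $D_x$ or $D_y$, and let $h^N$ be its
restriction to the ball of radius $N\geq1$. We write $K$ for constants
independent of $N$. Then $\|h-h^N\|_2\le K3^{-N/2}$. If $\alpha,\alpha'$
are automorphisms over $Q$ which differ by at most $\eta$ on $x$ and $y$,
we claim that
\begin{equation}\label{eq-lip}
\|\alpha(s(h^N))-\alpha'(s(h^N))\|\le KN\eta .
\end{equation}
For a reduced word $r=l_1\cdots l_k$, the difference
$\alpha(r\xi r^{-1})-\alpha'(r\xi r^{-1})$ equals
\[
\sum_{n=1}^k\Ad\alpha(l_1\cdots l_{n-1})\,
\bigl(\Ad\alpha(l_n)-\Ad\alpha'(l_n)\bigr)\,
\alpha'\bigl(\Ad(l_{n+1}\cdots l_k)\xi\bigr).
\]
Multiply by $h^N(r)$, sum over $r$, and collect the terms with a given
prefix $l_1\cdots l_n$. The restriction of $h$ to the words with this
prefix has $\ell^2$ norm at most $K3^{-n}$. By \eqref{eq-norm} these terms
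contribute at most $K3^{-n}\eta$. There are $4\cdot3^{n-1}$ prefixes of
each length $n\le N$, and \eqref{eq-lip} follows.

Let $\alpha^N_t$ be the flow of the truncated cocycle. For $M\ge N$, let
$\eta(t)$ be the distance between $\alpha^M_t$ and $\alpha^N_t$ on $x,y$.
By \eqref{eq-norm} and \eqref{eq-lip},
\[
\eta(t)\le K\Bigl|\int_0^t\bigl(N\eta(t')+3^{-N/2}\bigr)dt'\Bigr|,
\qquad\text{so}\qquad \eta(t)\le3^{-N/2}e^{KN|t|}.
\]
Hence $\alpha^N_t$ converges pointwise on $P$, uniformly for small $|t|$.
By the group law the same holds on every bounded interval. The limit is a
one-parameter group, and it satisfies the integral form of \eqref{eq-ode}.
\end{proof}

We will use only cocycles of the form
\begin{equation}\label{eq-pants}
D_x=(1-x)h_1,\quad D_y=(1-y)h_2,\quad\text{so that}\quad
D_c=x\bigl((x^{-1}-1)h_1+(1-y)h_2\bigr),
\end{equation}
where $h_1,h_2$ decay. If $u_j'=i\alpha_t(s(h_j))u_j$ and $u_j(0)=1$, then
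\begin{equation}\label{eq-conj}
\alpha_t(x)=u_1xu_1^*,\qquad\alpha_t(y)=u_2yu_2^*,\qquad
\|u_j(t)-1\|\le3|t|\,\|\xi\|\,\|h_j\|_2.
\end{equation}
This allows us to extend $\alpha_t$ in two ways.

\smallskip\noindent{\em Capping two boundary curves.} Take $x=e^{i\xi_1}$
and $y=e^{i\xi_2}$ in $G_2$. The normal extension of $\alpha_t$ sends
$\xi_j$ to $u_j\xi_ju_j^*$, so it restricts to a continuous flow on
$Q*G_2$.

\smallskip\noindent{\em Gluing them into a handle.} Let $H$ be free on
$a,b$, and take $x=a$, $y=ba^{-1}b^{-1}$, so that $c=[a,b]$. Then
$(Q*C^*_r(H))''$ is the HNN extension of $P''$ with $bx^{-1}b^{-1}=y$. Its
trace is characterized by vanishing on reduced words in $b$ and $P''$
\cite{ue}. Put $\alpha_t(b)=u_2bu_1^*$. By \eqref{eq-conj}, this respects
the relation and takes reduced words to reduced words. So it extends
$\alpha_t$ to an automorphism of $Q*C^*_r(H)$.

\smallskip
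The Laplacian $L=(x^{-1}-1)(x-1)+(1-y)(1-y^{-1})$ is invertible in
$C^*_r(F)$, and one checks directly that $L^{-1}=\frac38\sum_r3^{-|r|}r$.
In particular $L^{-1}$ decays.

\begin{co}\label{co-slide}
On each of $Q*G_2$ and $Q*C^*_r(H)$ there is a flow over $Q$ with
$\alpha_t(c)=e^{it\xi}c$. Hence for every $v\in U_c(Q)$ there is an
automorphism over $Q$ taking $c$ to $vc$.
\end{co}

\begin{proof}
Take $h_1=(x-1)L^{-1}x^{-1}$ and $h_2=(1-y^{-1})L^{-1}x^{-1}$ in
\eqref{eq-pants}. Then $D_c=1$.
\end{proof}

We also need a small cocycle lemma like that of \cite{oa}, but with the
boundary held fixed.

\begin{lem}\label{lem-small}
Let $d=xcx^{-1}$. For every $\epsilon>0$ there are a word $w$ in $c,d$ and
a cocycle of the form \eqref{eq-pants} with
\[
D_c=0,\qquad\|h_1\|_2,\ \|h_2\|_2<\epsilon,\qquad\|D_w-1\|_2<\epsilon .
\]
\end{lem}

\begin{proof}
Let $D^0$ be given by the bounded operators
\[
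h^0_1=1-(x-1)L^{-1}(x^{-1}-1),\qquad h^0_2=-(1-y^{-1})L^{-1}(x^{-1}-1).
\]
Then $D^0_c=0$, and so
\[
D^0_d=(1-d)D^0_x=(1-d)\,x\,(1-y)(1-y^{-1})L^{-1}(x^{-1}-1).
\]
This is a product of injective operators. The elements $c,d$ do not
commute, so they are free. For $m\ge2$ put $n_j=m^j$ and
\[
w=c^{n_1}d\,c^{n_2}d\cdots c^{n_m}d,\qquad
r_j=c^{n_1}d\cdots d\,c^{n_j},\qquad T=\sum_{j=1}^mr_j .
\]
The cocycle identity gives $D^0_w=TD^0_d$.

The moment $\tau((T^*T)^k)$ counts the tuples with
$r_{j_1}^{-1}r_{j_2}\cdots r_{j_{2k-1}}^{-1}r_{j_{2k}}=1$. For $m>2k$, the
exponent sum of $c$ shows that every index which occurs does so at least
twice. Among tuples with this property, only $O(m^{k-1})$ contain two
consecutive integers. We claim that for the others the word is trivial only
if it is freely trivial in the symbols $r_j$.

After free reduction, such a word is a product of blocks
$r_j^{-1}r_l=dc^{n_{j+1}}\cdots dc^{n_l}$, with $l\ge j+2$, and of their
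inverses. The indices which meet at a junction are distinct. A letter $d$
can cancel only where an inverse block is followed by a block. There, one
pair $d^{-1}d$ cancels and leaves a nonzero power of $c$. Each block thus
keeps at least one letter $d^{\pm1}$, which proves the claim.

It follows that the moments of $T^*T/m$ have the same limits as they would
for $m$ free Haar unitaries. The limit law is the free Poisson law of rate
one, which has no atom. For $R,\rho>0$ we have
\[
\tau\bigl(1_{[0,R]}(|TD^0_d|)\bigr)\le
\tau\bigl(1_{[0,\rho]}(|D^0_d|)\bigr)+\tau\bigl(1_{[0,R/\rho]}(|T|)\bigr).
\]
Since $D^0_d$ is injective, the left side tends to $0$ as $m\to\infty$, for
each $R$.

Put $X=D^0_w$ and $k_0=X^*\phi(XX^*)$, where $\phi(t)=1/t$ for $t>R^2$ and
$\phi(t)=0$ otherwise. Then $k_0$ has real coefficients, $\|k_0\|_2\le1/R$,
and $\|Xk_0-1\|_2^2=\tau(1_{[0,R]}(|X|))$. Choose $R$ large, then $m$
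large, then $k_1\in\R F$ close to $k_0$ in $\ell^2$. The cocycle
$D=D^0k_1$ has the required properties.
\end{proof}

\section{Quantum surfaces and cells}\label{sec-cell}

In this section $g\ge2$, $A=A_{g,\theta}$ and $\lambda=e^{2\pi i\theta}$.
Let $H_1$ be the free group on $a_1,b_1$ and $H_2$ the free group on the
other generators. Put $c=[a_1,b_1]$ and $c'=[a_2,b_2]\cdots[a_g,b_g]$. By
the normal form in $\Gamma_g=H_1*_\Z H_2$, the algebra $A$ is generated by
$C^*_r(H_1)$ and $C^*_r(H_2)$ inside the free product of their von Neumann
algebras amalgamated along
\begin{equation}\label{eq-amalg}
c=\lambda^{-1}(c')^{-1}.
\end{equation}

\begin{prop}\label{prop-absorb}
$A\cong A*G$.
\end{prop}

\begin{proof}
We first show that some automorphism $\Phi$ of $A*G$ is as close as we wish
to the identity on a given finite subset of $A$, while $\xi_1$ is as close
as we wish to $\Phi(A)$. The sign $\approx$ will denote an error which
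tends to $0$ with $\epsilon$.

Take $w$ and $D$ from Lemma \ref{lem-small}, for the pair of pants in
$H_1$. With $Q=G$ and $\xi=\xi_j$, $j=1,2$, the time one maps are
automorphisms $\alpha^{(j)}$ of $G*C^*_r(H_1)$ which fix $c$. By
\eqref{eq-amalg} they extend to $A*G$, acting trivially on $H_2$. By
\eqref{eq-conj} they move $a_1$ and $b_1$ by $O(\epsilon)$. By
\eqref{eq-norm} and \eqref{eq-ode},
$\|\alpha^{(j)}(w)-e^{i\xi_j}w\|\le3\pi\epsilon$. Thus
$\alpha=\alpha^{(2)}\alpha^{(1)}$ satisfies $\alpha(w)\approx Uw$, where
$U=e^{i\xi_1}e^{i\xi_2}$.

The word $w$ lies in $[H_1,H_1]$, hence in $U_c(A)$ by \eqref{eq-comm}.
Apply Corollary \ref{co-slide} to $U^{-1}=e^{-i\xi_2}e^{-i\xi_1}$. It gives
an automorphism $\psi$ of $A*G$ over $A$ with $\psi(U^{-1})=wU^{-1}$.
Therefore $\psi\alpha(w)\approx U$. Now let $f(e^{it})=2|t|-\pi$ for
$|t|\le\pi$. This is a continuous function on the circle, and $f(U)$ is
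uniformly distributed. By (R3), $uf(U)u^*\approx\xi_1$ for some unitary
$u\in G$. Then $\Phi=(\mathrm{id}_A*\Ad u)\psi\alpha$ is close to the
identity on the generators of $A$, and $\Phi(f(w))\approx\xi_1$.

Next, write $G=G^{(1)}*\dots*G^{(k)}$, where $G^{(j)}$ is a copy of $G$
with first generator $\xi_j$. Choose successively automorphisms $\Phi_j$ of
$A*G^{(j)}$, extended by the identity, and elements $z_j\in A$, so that
$\Phi_j(z_j)\approx\xi_j$ and $\Phi_j$ almost fixes $z_1,\dots,z_{j-1}$ and
the given finite set. The composite $\Phi_1\cdots\Phi_k$ takes each $z_j$
close to $\xi_j$. Since $A$ and the $\xi_j$ generate $A*G$, the first
assertion holds with any finite subset of $A*G$ in place of $\xi_1$.

We conclude with Elliott's intertwining argument. Let $(x_j)$ and $(y_j)$
be dense in $A$ and $A*G$. Starting from $\Psi_0=\mathrm{id}$, choose
automorphisms $\Psi_n=\Psi_{n-1}\Phi$ and elements $z_{j,n}\in A$ so that
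$\|\Psi_n(z_{j,n})-y_j\|<2^{-n}$ for $j\le n$, and so that $\Phi$ moves
$x_1,\dots,x_n$ and all earlier $z_{j,m}$ by less than $2^{-n}$. On $A$,
the $\Psi_n$ converge to an isomorphism onto $A*G$.
\end{proof}

We now introduce a way of attaching a $2$-cell along an arbitrary unitary.

\begin{defi}
For a unitary $v\in Q$, let $\cC(Q,v)$ be the $C^*$-subalgebra of
$(Q*G_2)''$ generated by $Q*G_2$ and
\[
\xi_3=\Arg(v\,e^{i\xi_1}e^{i\xi_2}),
\]
where $\Arg$ takes values in $[-\pi,\pi)$. Put
$\cS_\theta=\cC(\C,e^{2\pi i\theta})$.
\end{defi}

Clearly $\cC(Q,e^{2\pi i\theta})=Q*\cS_\theta$. In $\cC(Q,v)$ there is a
{\bf canonical path} from $1$ to $v$,
\[
\kappa(t)=e^{it\xi_3}e^{-it\xi_2}e^{-it\xi_1}.
\]
Since $ve^{i\xi_1}e^{i\xi_2}$ is a Haar unitary, $\Delta(\kappa)=0$. If
$\gamma$ is a path from $1$ to $v$ in $U_\infty(Q)$, the loop
$\gamma\kappa^{-1}$ defines a {\bf cell class}
$\beta(\gamma)\in K_0(\cC(Q,v))$, of trace $\Delta(\gamma)$. Products and
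inverses of paths are taken pointwise. The sum of a cell class and a class
from $K_0(Q)$ is again a cell class. For $\theta\in\R$ we write
$\beta_\theta\in K_0(\cS_\theta)$ for the class given by
$\gamma(t)=e^{2\pi i\theta t}$.

\begin{lem}\label{lem-cell}
\begin{enumerate}
\item[(a)] If $Q=Q_0*C^*(v)$ with $v$ a Haar unitary, then
$\cC(Q,v)=Q_0*G_3$.
\item[(b)] Let $\xi=\xi^*\in Q$ have trace zero. There is an isomorphism
$\cC(Q,v)\to\cC(Q,ve^{i\xi})$ over $Q$ which takes each $\beta(\gamma)$ to
$\beta(\gamma(t)e^{it\xi})$.
\item[(c)] Let $Q$ have stable rank one, and let $\beta$ be a cell class of
$\cC(Q,v)$ of trace $\theta$. There is an isomorphism
$\cC(Q,v)\to Q*\cS_\theta$ over $Q$ which takes $\beta$ to $\beta_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The unitary $ve^{i\xi_1}e^{i\xi_2}$ is Haar and free from $Q_0*G_2$,
and $v=\kappa(1)$.

(b) Put $U(t)=e^{it\xi_1}e^{it\xi_2}$, and let $\alpha_s$ be the flow of
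Corollary \ref{co-slide} on $Q*G_2$. Since $\alpha_1(vU(1))=ve^{i\xi}U(1)$,
the normal extension of $\alpha_1$ takes the generator $\xi_3$ of
$\cC(Q,v)$ to that of $\cC(Q,ve^{i\xi})$. The formula
$e^{i(1-s)t\xi}\alpha_s(U(t))$ is a homotopy with fixed endpoints from
$e^{it\xi}U(t)$ to $\alpha_1(U(t))$. This gives the statement about
classes.

(c) By (R2) we may write $\beta=\beta(\gamma)$ with $\gamma$ a path in
$U(Q)$. After subdivision and a homotopy, $\gamma$ has the form
$e^{2\pi i\theta t}e^{it\eta_1}\cdots e^{it\eta_n}$, with $\eta_j$
self-adjoint of trace zero. Apply (b) $n$ times.
\end{proof}

\begin{thm}\label{thm-split}
For $g\ge2$ we have $A_{g,\theta}\cong\cS_\theta*\cF_{2g}*G$.
\end{thm}

\begin{proof}
Write $\cF_{2g}=C^*_r(H_1*H_2)$. We compute $E=\cC(\cF_{2g},\lambda cc')$
in two ways. By \eqref{eq-comm} and Lemma \ref{lem-cell}(b),
$E\cong\cF_{2g}*\cS_\theta$.

On the other hand, $c$ is a Haar unitary free from $C^*_r(H_2)*G_2$, and
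hence so is $e^{i\xi_3}$. Thus $H_2$ and $\xi_1,\xi_2,\xi_3$ generate
$B=C^*_r(H_2)*G_3$, and $B''$ is generated by $c$, $H_2$ and $G_2$. It
follows that $E$ is generated by $C^*_r(H_1)$ and $B$ inside the free
product of their von Neumann algebras amalgamated along
\[
c=\lambda^{-1}v\,(c')^{-1},\qquad v=\kappa(1)\in U_c(G_3).
\]
By \eqref{eq-amalg}, $A*G_3$ has the same description with $1$ in place of
$v$. Now $(c')^{-1}=[b_g,a_g]\cdots[b_2,a_2]$. Corollary \ref{co-slide},
applied to the handle generated by $b_g,a_g$, gives an automorphism of $B$
taking $(c')^{-1}$ to $v(c')^{-1}$. Hence $E\cong A*G_3$. Take the free
product with $G$ and use Proposition \ref{prop-absorb}.
\end{proof}

A cell may also be attached in a corner. If $p\in Q$ is a projection and
$z$ is a unitary of $pQp$, let $\cC_p(Q,z)$ be generated by $Q*_pG_2$ and
$\Arg(ze^{i\xi_1}e^{i\xi_2})$, computed in the corner at $p$. That corner
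is $\cC(pQp,z)$, and it determines the extension. So Lemma \ref{lem-cell}
carries over, with $*_p$ in place of $*$ and the trace normalized at $p$.
When $p$ is full, $U_\infty(pQp)\to U_\infty(Q)$ is a weak homotopy
equivalence, so every path from $1$ to $z+1-p$ in $U_\infty(Q)$ gives a
cell class.

\begin{prop}[Independence of corner]\label{prop-move}
Let $p\ne0,1$ be a projection in an algebra $Q$, let $\mu\in K_0(Q)$, and
put $\varphi=\tau(\mu)/\tau(p)$. There is an isomorphism over $Q$
\[
Q*G*\cS_0\longrightarrow(Q*G)*_p\cS_\varphi
\]
which takes $\mu-\beta_0$ to $\beta_\varphi$.
\end{prop}

\begin{proof}
We adjoin one unitary and two cells, either of which cancels it.

Let $w$ be a Haar unitary free from $Q*G$, and put $B=(Q*G)[w]$. Apply
Lemma \ref{lem-column} with $V=w$, $a=b=p$ and $f=1-p$. It gives
$B=Q_1*_pC^*(z)$, where $z$ is a Haar unitary attached at $p$, and
\[
w=u\,(z+1-p),\qquad u=w(1-p)+Y\in U(Q_1).
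\]
We are free to replace $Y$ by $Yy$ with $y\in U(pQ_1p)$, which replaces $u$
by $u(y+1-p)$. Since $Q_1$ is simple, (R2) lets us arrange that there is a
path $\gamma$ from $1$ to $u$ in $U(Q_1)$. After a further such change with
$y$ scalar, we may assume that $\Delta(\gamma)=0$.

By Lemma \ref{lem-cell}(a),
\[
B_1:=\cC_p(B,z)=Q_1*_pG_3,\qquad B_2:=\cC(B,w)=Q*G*G_3 .
\]
Both are isomorphic to $Q*G$ over $Q$, by Lemmas \ref{lem-column} and
\ref{lem-swindle}(a). In particular they are simple and have stable rank
one. Let $X$ be the result of attaching both cells to $B$. Since
attachments commute,
\[
X=\cC(B_1,w)=\cC_p(B_2,z).
\]
Let $\kappa_1$ be the canonical path from $1$ to $z+1-p$ in $B_1$, and
$\kappa_2$ the canonical path from $1$ to $w$ in $B_2$. Consider
\[
\ell=[\gamma\kappa_1\kappa_2^{-1}]\in K_0(X),\qquad\tau(\ell)=0 .
\]
This is the cell class of $\cC(B_1,w)$ given by the path $\gamma\kappa_1$
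in $B_1$. By Lemma \ref{lem-cell}(c), $X\cong B_1*\cS_0$ over $B_1$, with
$\ell\mapsto\beta_0$.

Conjugating a loop by a path which starts at $1$ does not change its class,
so $-\ell=[\gamma^{-1}\kappa_2\kappa_1^{-1}]$. This is the cell class of
$\cC_p(B_2,z)$ given by the path $\gamma^{-1}\kappa_2$ in $B_2$. Hence
$\mu-\ell$ is also a cell class, and its normalized trace is $\varphi$. By
Lemma \ref{lem-cell}(c) in the corner, $X\cong B_2*_p\cS_\varphi$ over
$B_2$, with $\mu-\ell\mapsto\beta_\varphi$. Composing the two isomorphisms
proves the proposition.
\end{proof}

\section{Invariance under the $GL(2,\Z)$ action}\label{sec-inv}

We can now construct the linking algebra for $\theta\mapsto1/\theta$.

\begin{thm}\label{thm-link}
Let $g\ge2$ and $\theta>0$. There is a simple algebra $Z$ with projections
$p_1+p_2=1$ such that
\[
\tau(p_2)/\tau(p_1)=\theta,\qquad p_1Zp_1\cong A_{g,\theta},\qquad
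p_2Zp_2\cong A_{g,1/\theta}.
\]
\end{thm}

\begin{proof}
Let $N=\C p_1\oplus\C p_2$, with $\tau(p_2)/\tau(p_1)=\theta$. In the
notation of Corollary \ref{co-kill}, put
\[
X=N*G*\cS_0,\qquad Z=X_{\beta_0}*\cF_{2g}.
\]
The algebra $Z$ is simple, since $G$ is a free factor. Its definition is
symmetric in $p_1$ and $p_2$, so it suffices to identify $p_1Zp_1$. All
isomorphisms below are over $N$.

Put $R=\cS_\theta*G$, so that $N*_{p_1}R=R\oplus\C p_2$. Apply Proposition
\ref{prop-move} with $Q=N$, $p=p_1$ and $\mu=[p_2]$, and then Lemma
\ref{lem-swindle}(a) over $N*_{p_1}\cS_\theta$. We obtain
\[
X\cong(N*_{p_1}\cS_\theta)*G\cong(R\oplus\C p_2)*G,\qquad
\beta_0\mapsto[p_2]-\beta_\theta .
\]
The class $\beta_\theta$ has positive trace, so by (R1) it is the class of
a projection $e\in M_n(R)$. By Corollary \ref{co-kill}(a),
\[
X_{\beta_0}\cong\widehat R*G,\qquad
\widehat R=(R\oplus\C p_2)\langle p_2,e\rangle .
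\]
The algebra $\widehat R$ is generated by $R$ and a partial isometry from
$p_2$ to $e$. It is therefore just $(1\oplus e)M_{n+1}(R)(1\oplus e)$, with
$p_1=1\oplus0$. In particular $p_1$ is full in $\widehat R$, and
$p_1\widehat Rp_1=R$. Corollary \ref{co-kill}(b) now gives
$Z\cong\widehat R*_{p_1}(\cF_{2g}*G)$. Hence
\[
p_1Zp_1\cong R*\cF_{2g}*G\cong\cS_\theta*\cF_{2g}*G,
\]
which is $A_{g,\theta}$ by Theorem \ref{thm-split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Morita equivalent algebras have the same $K_1$, so \eqref{eq-k} forces
$g=g'$. The case $g=1$ is classical \cite{ri81,li}, and we assume $g\ge2$.
By Proposition \ref{prop-absorb}, the algebras are simple and have unique
traces. If they are Morita equivalent, then
$A_{g,\theta'}\cong pM_N(A_{g,\theta})p$ for some $p$, and \eqref{eq-k}
gives
\begin{equation}\label{eq-range}
\tau(p)\,(\Z+\theta'\Z)=\Z+\theta\Z .
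\end{equation}
So either both numbers are rational, or $\tau(p)$ and $\tau(p)\theta'$ form
a basis of $\Z+\theta\Z$. In both cases they lie in one orbit.

For the converse, we have $A_{g,\theta+1}=A_{g,\theta}$. Also
$A_{g,-\theta}\cong A_{g,\theta}$, by the substitution
$(a_j,b_j)\mapsto(b_{g+1-j},a_{g+1-j})$. For $\theta\ne0$, Theorem
\ref{thm-link} then exhibits $A_{g,1/\theta}$ as a matrix corner of
$A_{g,\theta}$ of trace $|\theta|$. These three operations generate the
action of $GL(2,\Z)$. For irrational $\theta$ they can be composed without
restriction, and the traces multiply to $|m\theta+n|$ by the chain rule. A
rational $\theta$ is taken to $0$ by the Euclidean algorithm, which never
inverts $0$. So all rational parameters give Morita equivalent algebras,
and in this case \eqref{eq-range} determines the trace of $p$.
\end{proof}

Corollary \ref{co-main}(a) is the rational case. For (b), one inclusion is
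\eqref{eq-range}. Conversely, if $\theta$ is irrational and multiplication
by $t>0$ preserves $\Z+\theta\Z$, then $t=m\theta+n$ and
$t\theta=k\theta+l$ for a matrix in $GL(2,\Z)$, and this matrix fixes
$\theta$. The group is therefore trivial unless $\theta$ is quadratic, when
it is the group of positive units of a real quadratic order.

\section{Final remarks}\label{sec-final}

On a torus, T-duality is implemented by modules of Schwartz functions. We
close by showing that this feature is special to genus one. Let
$A^\infty_{g,\theta}$ consist of the series $\sum_{r\in\Gamma_g}h(r)u_r$,
in the canonical unitaries $u_r$, with $\sum|h(r)|^2(1+|r|)^k<\infty$ for
all $k$. By the rapid decay property, this is a dense Fr\'echet subalgebra
of $A_{g,\theta}$, closed under holomorphic functional calculus \cite{ma}.
The argument below is modelled on the compression formula of Connes and
Shlyakhtenko \cite{cs}.

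\begin{prop}\label{prop-smooth}
Let $g\ge2$. If $A^\infty_{g,\theta'}\cong pM_N(A^\infty_{g,\theta})p$ as
Fr\'echet $*$-algebras, then $\tau(p)=1$. If moreover $\theta$ is
irrational, then $\theta'\equiv\pm\theta\pmod\Z$.
\end{prop}

\begin{proof}
The isomorphism extends to the $C^*$-algebras and, by uniqueness of the
trace, to the von Neumann algebras. Let $M=A_{g,\theta}''$, let
$\mathcal H=L^2(M)\otimes L^2(M)$ be the coarse bimodule, and let
$\mathcal N$ be its commutant. Then $\mathcal H'=pM_N(\mathcal H)p$ is a
bimodule over $A_{g,\theta'}''$, contained in a multiple of the coarse one,
and $\dim_{\mathcal N}\mathcal H'=\tau(p)^2$. The projection $p$ is full
over the smooth algebra. Morita invariance of continuous Hochschild
cohomology, which is natural in the bimodule, gives an isomorphism of
$\mathcal N$-modules
\[
H^1(A^\infty_{g,\theta},\mathcal H)\cong
H^1(A^\infty_{g,\theta'},\mathcal H').
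\]
Let $\mathcal K$ be $\mathcal H$ or $\mathcal H'$. Derivations $\delta$ of
the twisted group ring into $\mathcal K$ correspond to cocycles
$r\mapsto\delta(u_r)u_r^*$ for the conjugation action of $\Gamma_g$. By the
Leibniz rule and rapid decay for $\Gamma_g\times\Gamma_g$, they all extend
continuously to the smooth algebra. So each side is the middle cohomology
of the cellular complex $\mathcal K\to\mathcal K^{2g}\to\mathcal K$ of the
surface. The conjugation action is contained in a multiple of the regular
representation, and $\Gamma_g$ is not amenable. Hence the first map is
bounded below and, by Poincar\'e duality, the second is onto. Taking
dimensions over $\mathcal N$ gives $2g-2=(2g-2)\tau(p)^2$. The last
assertion follows from \eqref{eq-range}.
\end{proof}

\begin{rk}
For irrational $\theta$, the expectation expressed in \cite{is} is thus
correct for the smooth algebras, where the Euler characteristic obstructs
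T-duality. In the $C^*$-algebras this obstruction is erased by Proposition
\ref{prop-absorb}.
\end{rk}

\begin{rk}
The bimodule $p_1Zp_2$ of Theorem \ref{thm-link} involves a limiting
process and many choices. We do not know whether it has a model in terms of
the hyperbolic plane.
\end{rk}

\end{document}
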